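# The Le Jan–Watanabe connection from one matrix identity, and its filtering theorem from one reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elworthy, Le Jan and Li characterized the metric connection induced by a non-degenerate stochastic differential equation. They also showed that the derivative flow, conditioned on the trajectory, is a damped parallel transport. We give simpler proofs of both theorems at full strength. The first is read off from the identity $XX^{\mathsf T}=I$. For the second we reverse the sign of the redundant noise after a fixed time. This replaces the decomposition of the noise into two Brownian motions, covers explosion, and needs no integrability hypothesis.

## 1. Statements

On a smooth manifold $M$ consider

$$dx_t=X(x_t)\circ dB_t+A(x_t)\,dt. \tag{1}$$

Here $B$ is a Brownian motion in $\mathbb R^m$, the coefficients are smooth, and each $X(x):\mathbb R^m\to T_xM$ is linear and onto. Write $X^e=X(\cdot)e$, and $X_i=X^{e_i}$ for the standard basis $(e_i)$.

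Give $T_xM$ the inner product that makes $X(x)$ an isometry on $(\ker X(x))^\perp$. This metric is smooth, since its matrix in a chart is $(XX^{\mathsf T})^{-1}$. The adjoint $Y(x)$ of $X(x)$ has image $(\ker X(x))^\perp$ and satisfies $XY=I$.

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 1.1]). *There is a unique affine connection $\nabla$ on $M$ such that*

$$\nabla_vX^e=0\qquad\text{for all }x\in M,\ v\in T_xM,\ e\perp\ker X(x). \tag{2}$$

*It is metric, and it is given by*

$$\nabla_vZ=X(x)\,d(YZ)(v). \tag{3}$$

Its probabilistic meaning is given by the filtering theorem, from which the Bochner and Bismut theorems of [1] are deduced. To state it, define the adjoint connection and the Ricci operator by

$$\hat\nabla_UV=\nabla_VU+[U,V],\qquad \operatorname{Ric}^\#v=\sum_iR(v,X_i)X_i,$$

where $R(U,V)=\nabla_U\nabla_V-\nabla_V\nabla_U-\nabla_{[U,V]}$.

Fix $x_0\in M$ and $v_0\in T_{x_0}M$. Let $(x_t)$ be the maximal solution of (1), sent to a cemetery point at its lifetime $\zeta$. Let $\mathcal H$ be the completed $\sigma$-field generated by the whole path. For $t<\zeta$, let $v_t=T\xi_t(v_0)$ be the derivative flow and let $\tau_t$ be $\hat\nabla$-parallel transport along the path. Put $W_t=\tau_tw_t$, where

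$$\dot w_t=a_tw_t,\qquad w_0=I,\qquad a_t=\tau_t^{-1}\big(\nabla A-\tfrac12\operatorname{Ric}^\#\big)\tau_t .$$

Thus $W_t$ is the invertible solution of

$$\frac{\hat D}{dt}W_t=\big(\nabla A-\tfrac12\operatorname{Ric}^\#\big)W_t,\qquad W_0=I.$$

Conditional expectations of vectors in $T_{x_t}M$ given $\mathcal H$ are taken componentwise in any $\mathcal H$-measurable frame. The result does not depend on the frame.

**Theorem B.** *For every $t\ge0$, almost surely on the event $\{t<\zeta\}\in\mathcal H$,*

$$\mathbb E\big[\,|v_t|^2\mid\mathcal H\big]<\infty\qquad\text{and}\qquad \mathbb E[v_t\mid\mathcal H]=W_tv_0 .$$

When $|v_t|$ is assumed integrable, this gives [1, Theorem 3.2]. No compactness, completeness or growth condition is imposed.

## 2. Previous proofs and what is new

**Theorem A.** The connection is due to Le Jan and Watanabe [2]. It is the pull-back of the universal connection of Narasimhan and Ramanan [3]; see also Quillen [4] and the monograph [5]. The proof in [1] has three parts:

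1. Take (3) as a definition and check that it gives a connection.
2. Differentiate $Z=XYZ$ with an arbitrary second connection, to obtain (2) and uniqueness.
3. Differentiate $|YZ|^2$ to show that the connection is metric.

We instead solve (2) for the connection matrix, in an orthonormal frame. Existence and uniqueness are then immediate. Formula (3) and metricity become two readings of the single equation $d(XX^{\mathsf T})=0$. No candidate has to be guessed or checked, and no separate metric computation is needed.

The connection matrix itself is classical [3], and its coordinate version is derived from the theorem in [1, §2B]. The earlier proof was already short, so the gain here is one of economy.

**Theorem B.** Elworthy and Yor [6] treated gradient systems; see also Driver [7, Theorem 5.44]. The general case is in [1, 5], and [5, §3.3] uses "local conditional expectations" to relax integrability. The standard proof rests on a decomposition theorem [1, Theorem 3.1], which requires the following steps:

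1. Choose an auxiliary metric connection on the bundle $\ker X$.
2. Use its stochastic parallel transport, and that of $\nabla$, to split $B$ into two Brownian motions.
3. Use stochastic development to show that the first generates exactly $\mathcal H$.
4. Deduce that the second remains Brownian, killed at $\zeta$, given $\mathcal H$.

Another way to condition Itô integrals on a diffusion is to prove a martingale representation theorem for it, as Üstünel does in [9].

**The main new step is Lemma 1, which replaces all of this by one reflection.** Its proof uses only Lévy's characterization and uniqueness for (1). To my knowledge it has not been used for this theorem.

Two related ideas should be credited. Cherny [10] modifies the noise along the kernel of the diffusion matrix, using an independent copy, to prove joint uniqueness in law. Elworthy and Li [8, §3.2] estimate conditional moments in the enlarged filtration used below, after invoking the decomposition theorem. Lemma 2 is the covariant Itô equation of [1], which we reprove in full.

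## 3. Proof of Theorem A

Work in a local orthonormal frame. Then $X$ is a matrix-valued function, $Y=X^{\mathsf T}$, and $XX^{\mathsf T}=I$. The connections are the operators $d+\Gamma$, where $\Gamma$ is any matrix of 1-forms.

The columns of $X^{\mathsf T}$ span $(\ker X)^\perp$, so (2) says exactly that

$$(dX+\Gamma X)X^{\mathsf T}=0,\qquad\text{that is,}\qquad \Gamma=-(dX)X^{\mathsf T}. \tag{4}$$

This gives existence and uniqueness locally. It gives them globally too, because by uniqueness the local solutions agree on overlaps. Differentiating $XX^{\mathsf T}=I$ now yields

$$\Gamma=X\,dX^{\mathsf T}=-\Gamma^{\mathsf T}.$$

The first equality says that $dZ+\Gamma Z=X\,d(X^{\mathsf T}Z)$, which is (3). The second says that the connection is metric. ∎

**Remarks.**

1. The proof is unchanged if $TM$ is replaced by any finite-rank vector bundle, or $\mathbb R^m$ by a Hilbert space, with $X$ smooth as an operator-valued map.
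2. By (3), the torsion is $X\big(U(YV)-V(YU)-Y[U,V]\big)=X\,dY(U,V)$. For a gradient system $Y$ is the differential of an immersion. Hence $dY=0$ and $\nabla$ is the Levi-Civita connection.

## 4. Proof of Theorem B

Besides elementary Itô calculus, we use three textbook facts about the objects in the statement [11, 12].

**(F1)** Equation (1) means that, for smooth $f$ and $t<\zeta$,
$$d\big(f(x_t)\big)=df\big(X(x_t)\,dB_t\big)+\Big(\tfrac12\sum_iX_i^2+A\Big)f(x_t)\,dt .$$
The maximal solution is strong and unique. That is, $x=\Phi(B)$ for a measurable map $\Phi$ that is the same for every driving Brownian motion.

**(F2)** For $t<\zeta$ the derivative flow satisfies, in charts,
$$dv=\sum_iDX_i(v)\circ dB^i+DA(v)\,dt.$$

**(F3)** Parallel transport $\tau_t$ exists and is invertible for $t<\zeta$, and it is adapted to the filtration of the path. In Stratonovich form it obeys the ordinary rules of covariant calculus. In particular, $\hat Dv=\tau\circ d(\tau^{-1}v)$ has its usual coordinate expression, and $d(\tau^{-1}S\tau)=\tau^{-1}(\hat\nabla_{\circ dx}S)\tau$ for every smooth field $S$ of endomorphisms.

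### The reflection

Let $K(x)$ be the orthogonal projection onto $\ker X(x)$, with $K=0$ at the cemetery point. Let $(\mathcal F_t)$ be the completed filtration of $B$. Define the redundant noise and the enlarged filtration by

$$N_t=\int_0^tK(x_r)\,dB_r,\qquad \mathcal G_t=\mathcal F_t\vee\mathcal H .$$

**Lemma 1.** *$N$ is a $(\mathcal G_t)$-martingale.*

*Proof.* Fix $s$, and reflect the redundant noise after time $s$:

$$B'_t=\int_0^t\big(I-2\cdot\mathbf 1_{\{r>s\}}K(x_r)\big)\,dB_r=B_t-2(N_t-N_{t\wedge s}).$$

The integrand is an orthogonal matrix, so $B'$ is an $(\mathcal F_t)$-Brownian motion by Lévy's characterization. Since $XK=0$, we have $X(x)\,dB'=X(x)\,dB$. By (F1), $x$ is also the maximal solution driven by $B'$, so $\Phi(B')=x=\Phi(B)$. Moreover $B'=B$ on $[0,s]$.

Hence every bounded $\mathcal G_s$-measurable variable $G$ has the form $G=g(B)=g(B')$ for a single measurable $g$. For $t\ge s$,

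$$2\,\mathbb E\big[G\,(N_t-N_s)\big]=\mathbb E\big[g(B)B_t\big]-\mathbb E\big[g(B')B'_t\big]=0. \qquad ∎$$

Since $N$ is continuous in $L^2$, it remains a martingale for the right-continuous version of $(\mathcal G_t)$. We use that version from now on.

### The linear equation

Let $S_i=\nabla X_i$, so that $S_iv=\nabla_vX_i$. For $t<\zeta$ put

$$z_t=W_t^{-1}v_t,\qquad C_i(t)=W_t^{-1}S_i(x_t)W_t .$$

The operators $C_i(t)$ on $T_{x_0}M$ are continuous in $t$ and $\mathcal H$-measurable.

**Lemma 2.** *On $[0,\zeta)$, $\;dz=\sum_iC_i\,z\,dN^i$.*

*Proof.* The first equation in (4) says that $\sum_iS_i\otimes X_i=0$. So every tensorial expression bilinear in $(S_i,X_i)$ sums to zero. In particular, for any vector field $V$,

$$\sum_i\nabla_{X_i}X_i=\sum_iS_iX_i=0,\qquad \sum_i(\nabla-\hat\nabla)_{X_i}(S_iV)=0,$$

the latter because $\nabla-\hat\nabla$ is a tensor. Using these identities and $[V,X_i]=S_iV-\hat\nabla_{X_i}V$, we get

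$$\operatorname{Ric}^\#V=-\sum_i\Big(\hat\nabla_{X_i}(S_iV)+S_i[V,X_i]\Big)=-\sum_i\big(\hat\nabla_{X_i}S_i+S_i^2\big)V. \tag{5}$$

In a chart, write $\nabla_UZ=DZ(U)+\Gamma(U)Z$. Then $\hat\nabla_UZ=DZ(U)+\Gamma(Z)U$, so (F2) gives

$$\hat Dv=\circ\,dv+\Gamma(v)\circ dx=\sum_iS_iv\circ dB^i+\nabla_vA\,dt .$$

Put $u=\tau^{-1}v$. By (F3) and (5), the Itô correction in the equation for $u$ is

$$\tfrac12\sum_i\tau^{-1}\big(\hat\nabla_{X_i}S_i+S_i^2\big)v\,dt=-\tfrac12\,\tau^{-1}\operatorname{Ric}^\#v\,dt .$$

By (2), $\nabla X^e=\nabla X^{K(x)e}$ at $x$, so $\sum_iS_i\,dB^i=\sum_iS_i\,dN^i$. Therefore

$$du=\sum_i\tau^{-1}S_i\tau\,u\,dN^i+a\,u\,dt .$$

Since $\dot w=aw$, passing to $z=w^{-1}u$ removes the drift. ∎

### Conclusion

Fix $t$. For $k\in\mathbb N$ let

$$\Omega_k=\Big\{t<\zeta,\ \ \sup_{s\le t}\sum_i\|C_i(s)\|^2\le k\Big\}.$$

These events belong to $\mathcal H\subset\mathcal G_0$, and by continuity they increase to $\{t<\zeta\}$. For $s\le t$ set $y_s=\mathbf 1_{\Omega_k}z_s$. By Lemma 2,

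$$y_s=\mathbf 1_{\Omega_k}v_0+\sum_i\int_0^s\mathbf 1_{\Omega_k}C_i(r)\,y_r\,dN^i_r ,$$

where the integral is taken in the filtration $(\mathcal G_s)$. The change of filtration is harmless: in either filtration, the integral of a continuous adapted process is the limit in probability of its left Riemann sums.

By Lemma 1, $y$ is a continuous local $(\mathcal G_s)$-martingale. Let $\rho_j$ be the first time that $|y|\ge j$. Since $d\langle N^i,N^l\rangle_s=K_{il}(x_s)\,ds$ and $0\le K\le I$,

$$\mathbb E|y_{s\wedge\rho_j}|^2\le|v_0|^2+k\int_0^s\mathbb E|y_{r\wedge\rho_j}|^2\,dr .$$

Gronwall's inequality bounds the left side by $e^{kt}|v_0|^2$, uniformly in $j$. So $y$ is a square-integrable martingale, and

$$\mathbb E\big[\mathbf 1_{\Omega_k}|z_t|^2\big]<\infty,\qquad \mathbb E\big[\mathbf 1_{\Omega_k}z_t\mid\mathcal H\big]=\mathbf 1_{\Omega_k}v_0 .$$

As $k$ is arbitrary, $\mathbb E[|z_t|^2\mid\mathcal H]<\infty$ and $\mathbb E[z_t\mid\mathcal H]=v_0$ on $\{t<\zeta\}$. Finally, $v_t=W_tz_t$ and $W_t$ is $\mathcal H$-measurable. This proves Theorem B. ∎
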